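\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Convergence of local tangent space alignment spectra\\ from random samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local tangent space alignment (LTSA) computes coordinates on a sampled manifold from the bottom eigenvectors of an alignment matrix. Its known error bounds depend on a spectral gap whose size on random samples was undetermined, and a fourth-order limit had been derived only for a continuum model with exact tangent spaces. Shi \cite{Shi} proved convergence of graph Laplacian spectra by comparing solution operators, with stability obtained by smoothing discrete vectors. We extend this idea from first to second differences. For $n$ independent samples from a $d$-dimensional manifold with Lipschitz boundary, with $k$ nearest neighbors and estimated tangent spaces, we prove that the rescaled LTSA spectrum converges to that of a weighted free plate whenever $\log n\ll k\ll n$. For smooth boundary and density, the eigenvalue error is $O((k/n)^{1/d}+k^{-1}\log n)$. We deduce that LTSA recovers isometric coordinates, with a rate and without convexity. The same gap removes the factor $(nr^d)^5$ from the localization bound of Javanmard and Montanari, which then matches their lower bound. In contrast, the matrix of Hessian eigenmaps has at least $\sqrt n$ spurious null vectors when $d\ge2$ and $\log n\ll k\le n^c$.
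\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic task of manifold learning is to recover the coordinates of a manifold that is isometric to a Euclidean domain. Laplacian eigenfunctions do not do this, because coordinate functions violate the Neumann condition. The guarantees for Isomap and its variants require a convex domain \cite{AJP,AC}. Two standard spectral methods apply to general domains: Hessian eigenmaps, due to Donoho and Grimes \cite{DG}, and local tangent space alignment (LTSA), due to Zhang and Zha \cite{ZZ04}.

Let $x_1,\dots,x_n$ be drawn independently from a density $p$ on a $d$-dimensional manifold $\M\subset\R^D$. Let $N_i$ be the set of indices of the $k$ sample points nearest to $x_i$ in $\R^D$, including $i$, with ties broken by index. Let $\hat\T_i$ be the span of the top $d$ principal directions of these points. Write $P_i$ for the orthogonal projection of $\R^{N_i}$ onto the space of vectors $(t+b\cdot x_j)_{j\in N_i}$ with $t\in\R$, $b\in\hat\T_i$, and put $R_i=I-P_i$. Extending each $R_i$ by zero, LTSA solves
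\begin{equation}
\label{eq:discrete}
\frac{1}{k\e^4}\,\Phi u=\lambda u,\qquad \Phi=\sum_{i=1}^nR_i,\qquad \e=\Big(\frac kn\Big)^{1/d}.
\end{equation}
Let $0=\lambda_1^n\le\lambda_2^n\le\cdots$ be the eigenvalues, with orthogonal eigenvectors $u_1^n=1,u_2^n,\dots$ of mean square one. The output at $x_i$ is $Y_i=(u^n_2(i),\dots,u^n_{d+1}(i))$.

The null space of $\Phi$ was analyzed by Ye, Zha and Li \cite{YZL} and by Zha and Zhang \cite{ZZ09}, under deterministic overlap conditions. Huo and Smith \cite{HS} and Smith, Huo and Zha \cite{SHZ} gave perturbation bounds for the output. These bounds have the smallest positive eigenvalue of an alignment matrix in the denominator, and they led to a rate only in a special case. For an alignment matrix on uniform samples from a flat cube, Javanmard and Montanari \cite{JM} bounded that eigenvalue from below, with a loss polynomial in the degree. Ting and Jordan \cite{TJ} derived a common fourth-order limit for continuum versions of LTSA and Hessian eigenmaps acting on smooth functions. They explicitly leave aside both the convergence of the sample matrices and the estimation of tangent spaces. For graph Laplacians, spectral convergence is by now well understood \cite{BIK,Shi,GGHS,CG,GLV,Divol}, but that theory concerns first differences with nonnegative weights. To our knowledge, it has remained open whether the spectrum of \eqref{eq:discrete} converges on random samples, for any choice of $k$.

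We settle this problem for all $\log n\ll k\ll n$. The limit is the eigenvalue problem
\begin{equation}
\label{eq:limit}
a(U,V)=\lambda\int_\M UV\,p\dd x\qquad\text{for all }V\in H^2(\M),
\end{equation}
where, with $\omega_d$ the volume of the unit ball of $\R^d$ and $\nabla^2$ the Riemannian Hessian,
\begin{equation}
\label{eq:form}
a(U,V)=\frac{\omega_d^{-4/d}}{2(d+2)(d+4)}\int_\M\Big(\nabla^2U:\nabla^2V-\frac{\Delta U\,\Delta V}{d+2}\Big)p^{1-4/d}\dd x .
\end{equation}
For flat $\M$ and constant $p$, this describes a free plate with Poisson ratio $-1/(d+1)$.

Our starting point is the method of Shi \cite{Shi}. It proves coercivity of a discrete energy by turning an arbitrary vector into a smooth function. It controls the sampling error through classes of functions with finitely many parameters, and it compares spectra through solution operators. The smoothing in \cite{Shi} is a kernel average. On a random sample such an average reproduces only constants, which is not enough for an energy of second differences. We glue local affine fits instead. That such fits measure higher smoothness is classical, see \cite{Dor}. The use of smoothing to bound discrete eigenvalues from below also appears in \cite{BIK,GGHS}, and the use of residuals in a dual norm appears in \cite{GLV}.

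\subsection{Solution operators}

The hypotheses on $\M$ and $p$ are listed in Assumption \ref{ass} below. A function on $\M$ is identified with its restriction to the sample when it appears in a discrete expression. Put
\[
\la U,V\ra=\int_\M UVp\dd x,\qquad \la u,v\ra_n=\frac1n\sum_{j=1}^nu_jv_j,\qquad \la u,v\ra_{N_i}=\frac1k\sum_{j\in N_i}u_jv_j,
\]
with norms $\|\cdot\|$, $\|\cdot\|_n$ and $\|\cdot\|_{N_i}$. The bilinear form of \eqref{eq:discrete} is
\[
a_n(u,v)=\frac1{n\e^4}\sum_{i=1}^n\la R_iu,R_iv\ra_{N_i}.
\]
Set $(U,V)=a(U,V)+\la U,V\ra$ and $(u,v)_*=a_n(u,v)+\la u,v\ra_n$. The associated norm $\|\cdot\|_*$ plays the role of a discrete $H^2$ norm. We use two solution operators.
\begin{itemize}
\item $T:L^2(\M)\to H^2(\M)$ is defined by $(Tf,V)=\la f,V\ra$ for all $V\in H^2(\M)$.
\item $T_n:\R^n\to\R^n$ is defined by $(T_nf,v)_*=\la f,v\ra_n$ for all $v\in\R^n$.
\end{itemize}

\begin{proposition}
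\label{prop:T}
The form $(\cdot,\cdot)$ is an equivalent inner product on $H^2(\M)$, and $T$ is compact on $H^2(\M)$. Problem \eqref{eq:limit} has eigenvalues $0=\lambda_1\le\lambda_2\le\cdots\to\infty$, with an $\la\cdot,\cdot\ra$-orthonormal basis of eigenfunctions $U_j$, and $TU_j=(1+\lambda_j)^{-1}U_j$. If $\partial\M$ and $p$ are $C^\infty$, then $U_j\in C^\infty(\M)$.
\end{proposition}

\begin{proof}
Since $(\Delta U)^2\le d|\nabla^2U|^2$, we have $a(U,U)\ge c\|\nabla^2U\|^2$. The inclusion $H^2\subset H^1$ is compact, so
\begin{equation}
\label{eq:interp}
\|\nabla U\|\le C(\|\nabla^2U\|+\|U\|).
\end{equation}
This gives the equivalence of norms. The operator $T$ is bounded from $L^2$ to $H^2$, hence compact on both spaces, and the spectral theorem applies. The last claim is regularity up to the boundary for coercive variational problems with smooth data \cite[Chapter 7]{Fol}.
\end{proof}

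\subsection{Main results}

\begin{assumption}
\label{ass}
\leavevmode
\begin{itemize}
\item Manifold: $\M$ is compact and is the closure of a connected open subset of a $C^\infty$ embedded $d$-dimensional submanifold $\tilde\M\subset\R^D$. Its boundary is Lipschitz or empty. A smooth function on $\M$ means the restriction of a smooth function on $\tilde\M$.
\item Sample: the $x_i$ are independent, with a positive Lipschitz density $p$ on $\M$.
\end{itemize}
\end{assumption}

This assumption is in force throughout. It covers, for example, a Swiss roll with a rectangular hole. The small parameter is
\[
\delta=\Big(\frac kn\Big)^{1/d}+\frac{\log n}{k}.
\]
Let $I_j=\{l:\lambda_l=\lambda_j\}$, and let $E_j$ be the orthogonal projection onto the span of $\{u_l^n:l\in I_j\}$.

\begin{theorem}
\label{thm:main}
Fix $j\ge1$.
\begin{itemize}
\item[(1)] If $\delta\to0$, then $\lambda_j^n\to\lambda_j$ and $\|U_j-E_jU_j\|_n\to0$ in probability.
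\item[(2)] Let $\partial\M$ and $p$ be $C^\infty$. There are $C,\delta_0>0$, depending on $\M,p,j$, such that if $\delta\le\delta_0$, then with probability at least $1-1/n$,
\[
|\lambda_j^n-\lambda_j|\le C\delta,\qquad \|U_j-E_jU_j\|_*\le C\sqrt\delta .
\]
\end{itemize}
\end{theorem}

In the remaining theorems the constants depend only on $\M$ and $p$, and Assumption \ref{ass} is all the regularity needed.

\begin{theorem}
\label{thm:coord}
Suppose that there is a smooth local isometry $\psi:\M\to\R^d$. There are $C,\delta_0>0$ such that if $\delta\le\delta_0$, then with probability at least $1-1/n$ we have $\lambda^n_{d+1}\le C\e^2$ and $\lambda^n_{d+2}\ge\lambda_{d+2}/2>0$, and
\[
\Big(\frac1n\sum_{i=1}^n|\psi(x_i)-AY_i-b|^2\Big)^{1/2}\le C\e\sqrt\delta
\]
for some $b\in\R^d$ and some matrix $A$ with $\|A\|+\|A^{-1}\|\le C$.
\end{theorem}

When $k$ is a large multiple of $\log n$, the error is $O((\log n/n)^{1/d})$. When $\e=(\log n/n)^{1/(d+1)}$, it is $O((\log n/n)^{3/(2d+2)})$. The order $\log n$ for $k$ cannot be lowered in general. For a small multiple of $\log n$ the neighbor graph on a square is disconnected \cite{BBSW}, and the indicator of each component is a null vector of $\Phi$.

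The spectral gap also resolves a question about localization. Let $D=d$. Suppose that for each pair with $|x_a-x_b|\le r$ we observe a number $\tilde d_{ab}^{\,2}$ within $\sigma$ of $|x_a-x_b|^2$. The algorithm of \cite{JM} minimizes $\tr Q$ over positive semidefinite $Q$ with $|Q_{aa}+Q_{bb}-2Q_{ab}-\tilde d_{ab}^{\,2}|\le\sigma$ on these pairs. It returns the best rank $d$ approximation $\hat G$ of the minimizer, as an estimate of the Gram matrix $G$ of the centered sample. For uniform samples from the unit cube and $r\ge10\sqrt d\,(\log n/n)^{1/d}$, the main theorem of \cite{JM} bounds the error $n^{-2}\sum|\hat G_{ab}-G_{ab}|$ by $C(nr^d)^5\sigma/r^4$. It also shows that adversarial measurements force an error of at least $c\min\{\sigma/r^4,1\}$. We remove the factor $(nr^d)^5$, so that the two bounds match for $\sigma\le r^4$.

\begin{theorem}
\label{thm:loc}
Let $D=d$. There are $C_0,C$ such that if $C_0(\log n/n)^{1/d}\le r\le1$, then with probability at least $1-1/n$, for all $\sigma\ge0$ and all measurements with errors at most $\sigma$,
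\[
\frac1{n^2}\sum_{a,b=1}^n|\hat G_{ab}-G_{ab}|\le C\frac{\sigma}{r^4}.
\]
\end{theorem}

Finally we consider Hessian eigenmaps. Its matrix is $H=\sum_i(P_i^{(2)}-P_i)$, where $P_i^{(2)}$ projects $\R^{N_i}$ onto the polynomials of degree at most two in the coordinates along $\hat\T_i$. Thus $H$ keeps only the quadratic part of each residual $R_iu$. Donoho and Grimes proved that their continuum functional has the correct null space, and deterministic conditions for a discrete analogue were given in \cite{YZ}. The next result shows that the equivalence with LTSA found in \cite{TJ} does not extend to the spectra of the sample matrices.

\begin{theorem}
\label{thm:hlle}
Let $d\ge2$ and $q=\binom{D+2}{2}+1$. There are $c,\delta_0>0$ such that if $\delta\le\delta_0$ and $k\le n^c$, then with probability at least $1-1/n$ the kernel of $H$ contains at least $\sqrt n$ nonzero vectors of mean zero with disjoint supports of size at most $q$.
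\end{theorem}

In this range the output of Hessian eigenmaps is therefore not determined, and one admissible output sends all but $dq$ sample points to the origin.

Theorems \ref{thm:main} and \ref{thm:coord} are proved in Sections \ref{sec:main} and \ref{sec:cons} and Appendix \ref{app}. Sections \ref{sec:loc} and \ref{sec:hlle} prove Theorems \ref{thm:loc} and \ref{thm:hlle}. Section \ref{sec:concl} concludes.

\section{Proof of the main theorems (Theorems \ref{thm:main} and \ref{thm:coord})}
\label{sec:main}

The proof has three parts. A perturbation lemma reduces eigenvector errors to residuals of $T_n$. A coercivity theorem and a consistency theorem then locate the spectrum and bound these residuals. Both rest on a uniform law of large numbers on balls of radius $O(\e)$. We use the following notation.

\begin{itemize}
\item Constants $C,c$ and those in $O(\cdot)$ may depend on $\M$, $p$ and fixed test functions, but not on $n$ or $k$. We always take $\delta$ small, which forces $n$ and $k$ to be large.
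\item \emph{With high probability} means with probability at least $1-Cn^{-2}$. Each theorem uses a bounded number of such events.
\item $\eta=(\log n/k)^{1/2}$ and $\kappa=\e+\eta$. Note that $\kappa^2\le2\delta$.
\item $p(f)=\int_\M fp\dd x$ and $p_n(f)=\frac1n\sum_if(x_i)$. Balls $B(x,s)$ are closed balls of $\R^D$.
\item $\T_x$ is the tangent space at $x$, and $\pi_x(y)$ is the projection of $y-x$ onto $\T_x$. The Hessian at $x$ is extended to $\R^D$ by projecting onto $\T_x$. The mean over $z$ in the unit ball of $\T_x$ is written $\av_x$.
\item $\rho_i=\max_{j\in N_i}|x_j-x_i|$ is the radius of $N_i$, and $\rho(x)=\e(\omega_dp(x))^{-1/d}$ is its nominal value.
\item $z_{ij}=\pi_{x_i}(x_j)/\rho(x_i)$, and $y_x(z)$ is the point of $\tilde\M$ near $x$ with $\pi_x(y_x(z))=\rho(x)z$.
\item $c_1<C_1$ are constants with $p(B(x,c_1\e))\le\e^d/2$, $p(B(x,C_1\e))\ge2\e^d$ and $\rho(x)\le C_1\e$ for all $x\in\M$. We put $h=c_1\e/7$ and $K=10C_1$.
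\item $\M^\circ$ is the set of points of $\M$ at distance more than $K\e$ from $\partial\M$.
\item $\{o_\al\}$ is a deterministic maximal $h$-separated subset of $\M$. We put $B_\al=B(o_\al,K\e)$ and $J_\al=\{j:x_j\in B(o_\al,5h)\}$.
\item $\{\chi_\al\}$ is a deterministic smooth nonnegative partition of unity on $\M$ with $\supp\chi_\al\subset B(o_\al,2h)$ and $|\nabla^l\chi_\al|\le C\e^{-l}$ for $l\le2$.
\end{itemize}

We use three standard geometric facts. The Christoffel symbols of the chart $\pi_x$ vanish at $x$. Tangent spaces at points $O(\e)$ apart make an angle $O(\e)$. If $b^\perp$ is normal to $\T_x$, then
\begin{equation}
\label{eq:normal}
\big|\nabla^l_y\big(b^\perp\cdot(y-x)\big)\big|\le C\e^{2-l}|b^\perp|\qquad\text{for } y\in\M,\ |y-x|=O(\e),\ l=0,1,2.
\end{equation}

\subsection{Perturbation results for solution operators}

\begin{lemma}
\label{lem:pert}
Suppose that $|\lambda_l^n-\lambda_j|\ge\gamma(1+\lambda_l^n)$ for all $l\notin I_j$, where $\gamma>0$. Then for all $u\in\R^n$,
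\[
\gamma\|u-E_ju\|_*\le\|u-(1+\lambda_j)T_nu\|_*=\sup_{\|v\|_*=1}|a_n(u,v)-\lambda_j\la u,v\ra_n| .
\]
\end{lemma}

\begin{proof}
The $u_l^n$ are orthogonal for $(\cdot,\cdot)_*$, and $I-(1+\lambda_j)T_n$ multiplies $u_l^n$ by $(\lambda_l^n-\lambda_j)/(1+\lambda_l^n)$. This gives the inequality. The equality follows from the definition of $T_n$.
\end{proof}

\subsection{Comparison of solution operators}

Given $v\in\R^n$, let $\ell_\al$ be its least squares fit on $J_\al$ among the affine functions on $\R^D$ whose gradient lies in $\T_{o_\al}$. Denote this gradient by $b_\al$. With high probability the fit is unique, by Lemma \ref{lem:local}(ii) below. The smoothing operator is the linear map
\[
Sv=\sum_\al\chi_\al\ell_\al .
\]

\begin{theorem}[Coercivity]
\label{thm:coer}
With high probability the following holds for all $v\in\R^n$, with $V=Sv$. There are numbers $m_\al$ with $\sum_\al\e^dm_\al^2\le C\|v\|_*^2$ such that
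\begin{itemize}
\item[(a)] $|\ell_\beta-\ell_\al|\le\e^2m_\al$ on $B_\al$, whenever $\supp\chi_\beta$ meets $B_\al$;
\item[(b)] $|b_\al|+|V|+|\nabla V|+|\nabla^2V|\le m_\al$ on $\M\cap B_\al$;
\item[(c)] $\frac1k\sum_{x_j\in B_\al}|v_j-V(x_j)|^2\le\e^4m_\al^2$.
\end{itemize}
Moreover, for every smooth $U$,
\begin{gather}
\label{eq:coer}
\|V\|_{H^2}+\e^{-2}\|v-V\|_n\le C\|v\|_*,\\
\label{eq:mass}
\big|\|v\|_n^2-\|V\|^2\big|\le C\kappa\|v\|_*^2,\qquad |\la U,v\ra_n-\la U,V\ra|\le C\kappa\|U\|_{C^1}\|v\|_* .
\end{gather}
\end{theorem}

The proof is in Appendix \ref{app}.

\begin{theorem}[Consistency]
\label{thm:cons}
Fix smooth functions $U,W$. With high probability, for all $v\in\R^n$:
\begin{itemize}
\item[(1)] $|a_n(U,v)-a(U,Sv)|\le C\sqrt\delta\,\|v\|_*$;
\item[(2)] $|a_n(U,W)-a(U,W)|+|\la U,W\ra_n-\la U,W\ra|\le C\delta$;
\item[(3)] if $\nabla^2U=0$ on $\M$, then $a_n(U,U)\le C\e^2$ and $|a_n(U,v)|\le C\e\sqrt\delta\,\|v\|_*$.
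\end{itemize}
\end{theorem}

The proof is in Section \ref{sec:cons}. We first use these two theorems to locate the spectrum.

\begin{proposition}
\label{prop:rough}
Fix $j$ and $\tau_0>0$. If $\delta$ is small enough, then $|\lambda_j^n-\lambda_j|\le\tau_0$ with high probability.
\end{proposition}

\begin{proof}
Fix a small $\tau>0$. We write $\mathrm{err}$ for any quantity bounded by $C\tau+C_\tau\sqrt\delta$, where $C$ is independent of $\tau$. Approximate $U_1,\dots,U_j$ within $\tau$ in $H^2$ by smooth functions. Theorem \ref{thm:cons}(2) and the min-max principle give $\lambda_j^n\le\lambda_j+\mathrm{err}$.

For the lower bound, choose $v$ in the span of $u_1^n,\dots,u_j^n$ with $\|v\|_n=1$ such that $f=Sv$ is orthogonal to $U_1,\dots,U_{j-1}$. Then $\|v\|_*^2\le1+\lambda_j^n\le2+\lambda_j$. By Theorem \ref{thm:coer}, $\|f\|^2=1+\mathrm{err}$ and $f$ lies in a fixed ball of $H^2$. The image of this ball under $T$ is precompact in $H^2$, so it has a finite deterministic $\tau$-net of smooth functions. Apply Theorem \ref{thm:cons} to all of them, and let $U$ be one with $\|U-Tf\|_{H^2}\le\tau$. Using also \eqref{eq:mass},
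\[
(U,v)_*=(Tf,f)+\mathrm{err}=1+\mathrm{err},\qquad
\|U\|_*^2=\la f,Tf\ra+\mathrm{err}\le\frac1{1+\lambda_j}+\mathrm{err}.
\]
The Cauchy--Schwarz inequality yields $1+\lambda_j^n\ge\|v\|_*^2\ge1+\lambda_j-\mathrm{err}$. Choose $\tau$ small, and then $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:rough} gives the convergence of eigenvalues. Applied to the indices adjacent to $I_j$, it also gives the hypothesis of Lemma \ref{lem:pert} with a fixed $\gamma$. Let $U$ be smooth with $\|U-U_j\|_{H^2}\le\tau$. By Theorem \ref{thm:cons}(1), \eqref{eq:coer}, \eqref{eq:mass} and \eqref{eq:limit},
\[
|a_n(U,v)-\lambda_j\la U,v\ra_n|\le(C\tau+C_U\sqrt\delta)\|v\|_* .
\]
Hence $\|U-E_jU\|_*\le C\tau+C_U\sqrt\delta$. Since $\mathbb E\|U-U_j\|_n^2\le C\tau^2$ and $\tau$ is arbitrary, part (1) follows.

In the smooth case we may take $\tau=0$, so $\|U_l-E_jU_l\|_*\le C\sqrt\delta$ for all $l\in I_j$. Put $\tilde a=a_n-\lambda_j\la\cdot,\cdot\ra_n$. For $l,l'\in I_j$, Theorem \ref{thm:cons}(2) gives
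\[
\tilde a(E_jU_l,E_jU_{l'})=\tilde a(U_l,U_{l'})-\tilde a(U_l-E_jU_l,\,U_{l'}-E_jU_{l'})=O(\delta).
\]
In the same way, the Gram matrix of the vectors $E_jU_l$ is $I+O(\delta)$. They therefore form an almost orthonormal basis of the range of $E_j$. The eigenvalues of $\tilde a$ on this range are $\lambda_l^n-\lambda_j$, $l\in I_j$, so these are $O(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coord}]
The functions $1,\psi^1,\dots,\psi^d$ have zero Hessian. They span the null space of $a$, because a function with zero Hessian on a connected manifold is determined by its value and gradient at one point. Thus $I_1=\{1,\dots,d+1\}$, and Proposition \ref{prop:rough} gives the bound on $\lambda_{d+2}^n$. Theorem \ref{thm:cons}(2),(3) and the min-max principle give the bound on $\lambda_{d+1}^n$.

Lemma \ref{lem:pert} and Theorem \ref{thm:cons}(3) give $\|\psi^l-E_1\psi^l\|_*\le C\e\sqrt\delta$. Write $(E_1\psi)(i)=AY_i+b$. Then $AA^\top$ is the empirical covariance of $E_1\psi$. It is close to the covariance of $\psi$ under $p$, which is positive definite.
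\end{proof}

\subsection{Entropy bound}

We use the relative Vapnik--Chervonenkis inequality \cite[Theorem 5.1]{BBL} in the following form. For a class of sets of bounded VC dimension, with probability at least $1-n^{-4}$, every set $A$ of the class satisfies
\begin{equation}
\label{eq:vc}
|p_n(A)-p(A)|\le C\Big(\sqrt{p(A)\log n/n}+\log n/n\Big).
\end{equation}

\begin{lemma}
\label{lem:lln}
Let $\mathcal G$ be a deterministic family of at most $n^2$ measurable functions $\M\to[-1,1]$. With high probability,
\[
|p_n(gf1_B)-p(gf1_B)|\le C\eta\e^d\sup_B|f|
\]
for all $g\in\mathcal G$, all polynomials $f$ of degree at most $4$ on $\R^D$, and all balls $B$ centered on $\M$ of radius at most $K\e$.
\end{lemma}

\begin{proof}
For fixed $g$, the functions $gf-t$ lie in a vector space of bounded dimension. Hence the sets $B\cap\{gf>t\}$ form a class whose VC dimension is bounded in terms of $D$. Their measure is at most $Ck/n$, so \eqref{eq:vc} bounds their deviations by $C\eta\e^d$. Integrate over $0<t<\sup_B|f|$, repeat with $-f$, and take a union bound over $g$.
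\end{proof}

We always include $1$ and the $\chi_\al$ in $\mathcal G$.

\begin{lemma}
\label{lem:local}
On the event of Lemma \ref{lem:lln} the following hold.
\begin{itemize}
\item[(i)] $c_1\e\le\rho_i\le C_1\e$. Each ball $B(x,K\e)$, $x\in\M$, contains at most $Ck$ sample points. At most $C\e n$ sample points lie within $2K\e$ of $\partial\M$.
\item[(ii)] For $x\in\M$, $t\in\R$ and $b\in\T_x$,
\[
\frac1k\sum_{x_j\in B(x,h)}\big(t+b\cdot(x_j-x)\big)^2\ge c(t^2+\e^2|b|^2).
\]
\item[(iii)] Let $x_i\in\M^\circ$ and $g\in\mathcal G$. Let $f$ be a polynomial of degree at most $4$ with $|f|\le1$ on $B(x_i,2\rho(x_i))$. Then
\[
\frac1k\sum_{j\in N_i}(gf)(x_j)=\av_{x_i}(gf)(y_{x_i}(z))+O(\kappa).
\]
The same holds with $N_i$ replaced by $N_i^*=\{j:i\in N_j\}$.
\item[(iv)] The angle $\vartheta_i$ between $\hat\T_i$ and $\T_{x_i}$ is $O(\e)$, and it is $O(\e\kappa)$ if $x_i\in\M^\circ$. If $\ell$ is affine on $\R^D$ with gradient $b$, and $b^\perp$ is the component of $b$ normal to $\T_{x_i}$, then
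\[
\|R_i\ell\|_{N_i}\le C\e^2(|b^\perp|+\vartheta_i|b|).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Lemma \ref{lem:lln} with $g=f=1$, together with the fact that $O(\e^{1-d})$ balls of radius $K\e$ cover the boundary layer. The integral version of (ii) holds because $\M$ satisfies a uniform interior cone condition. Lemma \ref{lem:lln} transfers it to the sample when $\eta$ is small.

If $x$ is at distance more than $K\e/2$ from $\partial\M$ and $s\le2C_1\e$, then $p(B(x,s))=\omega_dp(x)s^d(1+O(\e))$. Hence $\rho_j=\rho(x_j)(1+O(\kappa))$ for every sample point at such a distance. Also $\rho(x_j)=\rho(x_i)(1+O(\e))$ when $|x_j-x_i|\le C_1\e$. So for $x_i\in\M^\circ$, both $N_i$ and $N_i^*$ lie between the index sets of the two balls $B(x_i,\rho(x_i)(1\pm C\kappa))$. These index sets differ by $O(\kappa k)$ elements. Apply Lemma \ref{lem:lln} on $B(x_i,\rho(x_i))$ and change variables to $z$. The density, the Jacobian and the domain of integration each contribute an error $O(\e)$. This proves (iii).

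Split the covariance matrix of $\{x_j:j\in N_i\}$ into blocks along $\T_{x_i}\oplus\T_{x_i}^\perp$. The tangential block is at least $c\e^2$ by (ii). By \eqref{eq:normal}, the mixed block is $O(\e^3)$ and the normal block is $O(\e^4)$. The normal component of $x_j-x_i$ is $\rho(x_i)^2$ times a quadratic form in $z_{ij}$, up to $O(\e^3)$. If $x_i\in\M^\circ$, the first and third moments of the $z_{ij}$ are $O(\kappa)$ by (iii), so the mixed block is $O(\e^3\kappa)$. Perturbing the block diagonal matrix, whose spectral gap is at least $c\e^2$, gives both bounds on $\vartheta_i$.

Finally, take $\hat b\in\hat\T_i$ with the same tangential component as $b$. Then $R_i$ annihilates $(t+\hat b\cdot x_j)_j$, and $b-\hat b$ is normal with length at most $|b^\perp|+C\vartheta_i|b|$. Apply \eqref{eq:normal}.
\end{proof}

\section{Proof of Theorem \ref{thm:cons}}
\label{sec:cons}

The main step identifies the weak limit of the local residuals $R_iv$ of an arbitrary vector.

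\begin{lemma}
\label{lem:weak}
Let $\Pi_x$, $x\in\M$, be a fixed family of polynomials of degree at most $3$ on $\R^D$, with coefficients Lipschitz in $x$. Assume that $\av_x(\Pi_x\ell)=0$ for every affine $\ell$. Put $\Pi_i=(\Pi_{x_i}(z_{ij}))_{j\in N_i}$ and
\[
\Lambda(v)=\frac1{n\e^2}\sum_{x_i\in\M^\circ}\la\Pi_i,R_iv\ra_{N_i}.
\]
With high probability,
\begin{equation}
\label{eq:orth}
\|P_i\Pi_i\|_{N_i}\le C\kappa\qquad\text{for all }x_i\in\M^\circ,
\end{equation}
and for all $v\in\R^n$, with $V=Sv$,
\begin{equation}
\label{eq:weak}
\Big|\Lambda(v)-\int_\M\frac{\rho(x)^2}{2\e^2}\av_x\big(\Pi_x(z)\,\nabla^2V(x)[z,z]\big)\,p\dd x\Big|\le C\sqrt\delta\,\|v\|_* .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local}(iv) and \eqref{eq:normal}, a vector in the range of $P_i$ has entries $t+b\cdot z_{ij}+O(\e^2|b|)$ with $b\in\T_{x_i}$. If its norm is one, then $|t|+|b|\le C$ by Lemma \ref{lem:local}(ii). Its inner product with $\Pi_i$ is then $O(\kappa)$ by Lemma \ref{lem:local}(iii). This proves \eqref{eq:orth}. For \eqref{eq:weak}, write $v=V+w$ on the sample.

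\emph{Step 1: the rough part.} Each index belongs to at most $Ck$ neighborhoods. So by \eqref{eq:orth},
\[
\Lambda(w)=\e^{-2}\la\xi,w\ra_n+O(\kappa\e^{-2}\|w\|_n),\qquad
\xi_j=\frac1k\sum_{i\in N_j^*,\ x_i\in\M^\circ}\Pi_{x_i}(z_{ij}).
\]
All the $\xi_j$ are bounded. Suppose that $x_j$ is farther than $2K\e$ from $\partial\M$. Then every $i\in N_j^*$ has $x_i\in\M^\circ$, and $\Pi_{x_i}(z_{ij})=\Pi_{x_j}(-z_{ji})+O(\e)$. Lemma \ref{lem:local}(iii) gives
\[
\xi_j=\av_{x_j}\Pi_{x_j}(-z)+O(\kappa)=O(\kappa).
\]
Thus $\|\xi\|_n\le C(\kappa+\sqrt\e)$, and \eqref{eq:coer} yields $|\Lambda(w)|\le C\sqrt\delta\,\|v\|_*$.

\emph{Step 2: from sums to integrals.} For a function $f$ on $\M$ and $x\in\M^\circ$, put
\[
F[f](x)=\e^{-2}\av_x\big(\Pi_x(z)f(y_x(z))\big).
\]
Let $x_i\in\M^\circ\cap\supp\chi_\al$. Lemma \ref{lem:local}(iv) gives $\|R_i\ell_\al\|_{N_i}\le C\e^3m_\al$. On $\M\cap B_\al$ we have
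\begin{equation}
\label{eq:finite}
V-\ell_\al=\sum_\beta\chi_\beta(\ell_\beta-\ell_\al).
\end{equation}
The sum has boundedly many terms, and each affine factor is at most $\e^2m_\al$ on $B_\al$. By \eqref{eq:orth}, and then Lemma \ref{lem:local}(iii) with $g=\chi_\beta$,
\begin{equation}
\label{eq:inner}
\e^{-2}\la\Pi_i,R_iV\ra_{N_i}=\e^{-2}\la\Pi_i,V-\ell_\al\ra_{N_i}+O(\kappa m_\al)=F[V-\ell_\al](x_i)+O(\kappa m_\al).
\end{equation}

By \eqref{eq:finite}, the function $1_{\M^\circ}\chi_\al F[V-\ell_\al]$ is a combination, with coefficients $O(m_\al)$, of boundedly many functions $\e^21_{\M^\circ}\chi_\al F[\chi_\beta f]$. Here $f$ is $1$ or a coordinate of $(y-o_\al)/\e$. These functions are bounded and deterministic, and there are $O(\e^{-d})$ of them in all. We include constant multiples of them in $\mathcal G$. Lemma \ref{lem:lln} then gives
\[
p_n\big(1_{\M^\circ}\chi_\al F[V-\ell_\al]\big)=p\big(1_{\M^\circ}\chi_\al F[V-\ell_\al]\big)+O(\eta\e^dm_\al).
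\]
On $\M^\circ\cap\supp\chi_\al$ we also have $F[\ell_\al]=O(\e m_\al)$, because $\ell_\al(y_x(z))$ is affine in $z$ up to $O(\e^3|b_\al|)$. Multiply \eqref{eq:inner} by $\chi_\al(x_i)/n$ and sum over $i$ and $\al$. Since $\sum\e^dm_\al\le C\|v\|_*$, we obtain
\[
\Lambda(V)=\int_{\M^\circ}F[V]\,p\dd x+O(\kappa\|v\|_*).
\]

\emph{Step 3: the integral.} Let $x\in\M^\circ\cap\supp\chi_\al$ and $|z|\le1$. The curve $s\mapsto y_x(sz)$ has velocity $\rho(x)z+O(\e^2)$. Its acceleration is $O(\e^2)$ and normal to $\T_x$, so its covariant acceleration is $O(\e^3)$. Apply Taylor's formula along this curve. The terms affine in $z$ drop out, and
\[
F[V](x)=\frac{\rho(x)^2}{\e^2}\int_0^1(1-s)\av_x\big(\Pi_x(z)\,\nabla^2V(y_x(sz))[z,z]\big)\dd s+O(\e m_\al).
\]

It remains to move the argument of $\nabla^2V$ back to $x$. Using a fixed smooth partition of unity, work in a chart with a smooth orthonormal frame $\mathsf e(x):\R^d\to\T_x$. Write $z=\mathsf e(x)\zeta$. For fixed $s$ and $\zeta$, the map $\Psi(x)=y_x(s\,\mathsf e(x)\zeta)$ differs from the identity by $O(\e)$ in $W^{1,\infty}$, because $\rho/\e$ is a fixed Lipschitz function. So $\Psi$ is injective with Jacobian $1+O(\e)$. It maps $\M^\circ$ into $\M$ and omits only a boundary layer of volume $O(\e)$. For a Lipschitz function $\varphi$ supported in the chart and $g\in L^2(\M)$, a change of variables and the Cauchy--Schwarz inequality give
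\[
\Big|\int_{\M^\circ}\varphi\;(g\circ\Psi)\dd x-\int_\M\varphi g\dd x\Big|\le C\sqrt\e\,\|\varphi\|_{W^{1,\infty}}\|g\|.
\]
Apply this to the entries of $\nabla^2V$, integrate in $s$ and $\zeta$, and use \eqref{eq:coer}. This proves \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
(1) The polynomials
\[
\Pi_x^U(z)=\frac{\rho(x)^2}{2\e^2}\Big(\nabla^2U(x)[z,z]-\frac{\Delta U(x)}{d+2}\Big)
\]
satisfy the hypotheses of Lemma \ref{lem:weak}. Taylor's formula in the chart $\pi_{x_i}$ and Lemma \ref{lem:local}(iv) give
\begin{equation}
\label{eq:taylor}
\|\e^{-2}R_iU-R_i\Pi_i^U\|_{N_i}\le C\e\qquad\text{for all }i.
\end{equation}
Only $O(\e n)$ sample points lie outside $\M^\circ$. By the Cauchy--Schwarz inequality, $a_n(U,v)=\Lambda(v)+O(\sqrt\e\,\|v\|_*)$.

For symmetric forms $A,A'$ on $\T_x$,
\[
\av_xA[z,z]=\frac{\tr A}{d+2},\qquad
\av_x\big(A[z,z]A'[z,z]\big)=\frac{2A:A'+\tr A\,\tr A'}{(d+2)(d+4)}.
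\]
Since $\rho^4/\e^4=(\omega_dp)^{-4/d}$, the integral in \eqref{eq:weak} equals $a(U,V)$. This proves (1).

(2) By \eqref{eq:taylor} and \eqref{eq:orth}, $a_n(U,W)=Z+O(\e+\kappa^2)$ with high probability, where
\[
Z=\frac1{nk}\sum_{x_i\in\M^\circ}\sum_{j\in N_i}f_{x_i}(z_{ij})\,1_{\{|x_j-x_i|\le2\rho(x_i)\}},\qquad f_x=\Pi^U_x\Pi^W_x .
\]
The summands are bounded for every configuration. In any configuration of distinct points, each point is among the $k$ nearest neighbors of at most $C(D)k$ others (Stone's lemma, \cite[Chapters 5 and 11]{DGL}). Moving one point changes its own $k$ summands, and at most one summand in each of $Ck$ other neighborhoods. So $Z$ changes by at most $C/n$. By the bounded differences inequality \cite[Chapter 9]{DGL}, with high probability
\[
|Z-\mathbb EZ|\le C\sqrt{\log n/n}=C\eta\e^{d/2}\le C\delta .
\]

To compute $\mathbb EZ$, condition on $x_1=x\in\M^\circ$. Generate the distances from $x$ to the other points from $n-1$ independent uniform variables by the quantile transform. Let $ks/n$ be the $(k-1)$th smallest of these variables. Then $\mathbb Es=1-1/k$ and $\operatorname{Var}s\le1/k$. If $|s-1|\le1/2$, then $\rho_1=\rho(x)s^{1/d}(1+O(\e))$. Given such an $s$, all but two points of the neighborhood are independent draws from $p$ restricted to $B(x,\rho_1)$.

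Put $g_x(s)=\av_xf_x(s^{1/d}z)$. The conditional mean of $1/k$ times the inner sum of $Z$ for $i=1$ is then $g_x(s)+O(\e+1/k)$, which equals
\[
g_x(1)+g_x'(1)(s-1)+O\big((s-1)^2+\e+1/k\big).
\]
By boundedness, this last expression is also valid for $|s-1|>1/2$. Therefore
\[
\mathbb EZ=\int_\M g_x(1)\,p\dd x+O(\e+1/k)=a(U,W)+O(\delta).
\]
The estimate for $\la U,W\ra_n$ is Hoeffding's inequality.

(3) If $\nabla^2U=0$, the Taylor expansion of $U$ in the chart $\pi_x$ has no quadratic term. Let $\Pi_x$ be $(\rho(x)/\e)^3$ times its cubic term, minus the projection of this polynomial onto the linear functions on the unit ball of $\T_x$. By Lemma \ref{lem:local}(iv), $\|R_iU\|_{N_i}\le C\e^3$ for all $i$, which bounds $a_n(U,U)$. The same lemma gives
\[
\|\e^{-3}R_iU-R_i\Pi_i\|_{N_i}\le C\kappa\qquad\text{for }x_i\in\M^\circ.
\]
Hence $a_n(U,v)=\e\Lambda(v)+O(\e\sqrt\delta\,\|v\|_*)$. Since $\Pi_x$ is odd, the integral in \eqref{eq:weak} vanishes, and (3) follows.
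\end{proof}

\section{Proof of Theorem \ref{thm:loc}}
\label{sec:loc}

As in \cite{JM}, we control bending by an alignment matrix and the remaining deformation by infinitesimal rigidity. Smoothing makes both steps independent of the degree. An \emph{infinitesimal motion} is an affine map $\R^d\to\R^d$ with antisymmetric linear part. We use the Korn--Poincar\'e inequality in $L^1$ \cite[Chapter II]{Tem}: on a bounded connected Lipschitz domain, for every smooth vector field $W$ there is an infinitesimal motion $\varrho$ with
\begin{equation}
\label{eq:korn}
\|W-\varrho\|_{L^1}\le C\|\nabla W+\nabla W^\top\|_{L^1}.
\end{equation}

Take $k=\lfloor n(cr)^d\rfloor$ with $c$ small, and then $C_0$ large. Then $\delta$ is small, $\e$ is comparable to $r$, and $2K\e\le r$. In particular, all pairs within any $N_i$ or $J_\al$ are measured. We work on the events of Theorem \ref{thm:coord}, with $\psi(x)=x$, and of Theorem \ref{thm:coer}. Put $\tau=\sigma/r^4$.

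Translate so that $\sum x_a=0$. The program is feasible because $G$ satisfies its constraints. Write a minimizer as $Q_{ab}=y_a\cdot y_b$ with $y_a\in\R^n$. Minimality of the trace gives $\sum y_a=0$. The numbers $\zeta_{ab}=|y_a-y_b|^2-|x_a-x_b|^2$ satisfy $|\zeta_{ab}|\le2\sigma$ on measured pairs. For vector-valued functions, squared norms are summed over coordinates.

\emph{Step 1: bending.} Since $D=d$, each $R_i$ annihilates all affine functions. Using also $\zeta_{aa}=0$,
\[
k\|R_iy\|_{N_i}^2=-\frac12\sum_{a,b\in N_i}(R_i)_{ab}\zeta_{ab}=\frac12\sum_{a,b\in N_i}(P_i)_{ab}\zeta_{ab}\le\sqrt{d+1}\,k\sigma ,
\]
because $P_i$ has Frobenius norm $\sqrt{d+1}$. Thus $a_n(y,y)\le C\tau$. Write $y_a=Ax_a+v_a$, with $v$ orthogonal to the affine functions of the sample. The gap $\lambda^n_{d+2}\ge c$ gives
\begin{equation}
\label{eq:bend}
\|v\|_*^2\le C\tau .
\end{equation}

Put $w_a=\frac12(A^\top A-I)x_a+A^\top v_a\in\R^d$. Then $\sum w_a=0$ and
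\begin{align}
\label{eq:strain}
\zeta_{ab}&=2(x_a-x_b)\cdot(w_a-w_b)+|v_a-v_b|^2,\\
\label{eq:gram}
Q_{ab}-G_{ab}&=x_a\cdot w_b+w_a\cdot x_b+v_a\cdot v_b .
\end{align}
Let $s_\al$ be the mean of $|(x_a-x_b)\cdot(w_a-w_b)|$ over $a,b\in J_\al$. Apply Theorem \ref{thm:coer} to each coordinate of $v$, and sum the resulting numbers $m_\al^2$ over coordinates. The mean of $|v_a-v_b|^2$ over $a,b\in J_\al$ is then at most $C\e^2m_\al^2$. By \eqref{eq:bend} and \eqref{eq:strain},
\begin{equation}
\label{eq:ssum}
\sum_\al\e^ds_\al\le C(\sigma+\e^2\tau)\le C\e^2\tau .
\end{equation}

\emph{Step 2: local rigidity.} Fix $\al$. In this step all means are over $J_\al$, and $\bar x,\bar w$ denote $x,w$ minus their means. Centering the rows and columns of the matrix $(x_a-x_b)\cdot(w_a-w_b)$ gives $-g_{ab}$, where $g_{ab}=\bar x_a\cdot\bar w_b+\bar w_a\cdot\bar x_b$. So the mean of $|g_{ab}|$ is at most $4s_\al$.

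Let $\Sigma$ be the mean of $\bar x_b\bar x_b^\top$. By Lemma \ref{lem:local}(ii), $\Sigma\ge c\e^2$. Let $\Omega$ be the mean of $\Sigma^{-1}\bar x_b\bar w_b^\top$. Then
\[
\bar w_a+\Omega\bar x_a=\operatorname*{mean}_b\ g_{ab}\Sigma^{-1}\bar x_b,\qquad
\Omega+\Omega^\top=\operatorname*{mean}_a\ (\bar w_a+\Omega\bar x_a)\bar x_a^\top\Sigma^{-1}.
\]
The first quantity has mean length $O(s_\al/\e)$, so the second is $O(s_\al/\e^2)$. Replacing $\Omega$ by its antisymmetric part, we find an infinitesimal motion $\varrho_\al$ with
\begin{equation}
\label{eq:rigid}
\frac1k\sum_{a\in J_\al}|w_a-\varrho_\al(x_a)|\le Cs_\al/\e .
\end{equation}

\emph{Step 3: gluing.} By Lemma \ref{lem:local}(ii), the supremum of the modulus of an affine function on $B_\al$ is at most $C$ times its mean modulus over the sample points in $B(o_\al,h)$. By the cone condition, the same holds for the mean over $\M\cap B(o_\al,h)$. If $|o_\al-o_\beta|\le4h$, then \eqref{eq:rigid} gives $|\varrho_\al-\varrho_\beta|\le C(s_\al+s_\beta)/\e$ on $B_\al$.

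Put $W=\sum\chi_\beta\varrho_\beta$. On $\M\cap B(o_\al,h)$, the symmetric part of $\nabla W$ is that of $\sum_\beta(\varrho_\beta-\varrho_\al)\otimes\nabla\chi_\beta$. By \eqref{eq:ssum}, its $L^1(\M)$ norm is at most $C\tau$. Take $\varrho$ from \eqref{eq:korn}. Comparing $\varrho_\al$ with $W$ on $\M\cap B(o_\al,h)$, we get $\sum_\al\e^d\sup_{B_\al}|\varrho_\al-\varrho|\le C\tau$. Together with \eqref{eq:rigid}, this gives
\[
\frac1n\sum_a|w_a-\varrho(x_a)|\le C\tau .
\]
Since $x$ and $w$ have mean zero, $|\varrho(0)|\le C\tau$. The antisymmetric linear part of $\varrho$ cancels in \eqref{eq:gram}. Using \eqref{eq:bend} for the last term there, we obtain $n^{-2}\sum|Q_{ab}-G_{ab}|\le C\tau$.

Finally, $Q-\hat G$ is positive semidefinite. Its trace is the squared Frobenius distance from the matrix $(y_a)$ to the matrices of rank at most $d$, so it is at most $n\|v\|_n^2$. Therefore
\[
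\frac1{n^2}\sum_{a,b}|Q_{ab}-\hat G_{ab}|\le\frac1n\tr(Q-\hat G)\le C\tau ,
\]
which completes the proof. \qed

\section{Proof of Theorem \ref{thm:hlle}}
\label{sec:hlle}

Call a set of $q$ indices \emph{unsplit} if every $N_i$ either contains it or is disjoint from it. By the choice of $q$, such a set supports a nonzero vector orthogonal to all polynomials of degree at most two on $\R^D$. This vector has mean zero and is annihilated by every $P_i^{(2)}-P_i$. It thus suffices to find $\sqrt n$ disjoint unsplit sets.

A tight cluster need not be unsplit, because the $k$th neighbor of some point may fall inside it. We surround the cluster by guard points that prevent this.

First replace the sample by a Poisson process of intensity $np$. We may assume $k^{d+1}\le n$, that is, $k\e\le1$. Fix $o\in\M^\circ$ and put
\[
s=\e k^{-10},\qquad\gamma=k^{-6}.
\]
The points in $B(o,3s)$ form the \emph{cluster}. The other points in $B(o,K\e)$ form the \emph{background}. The two are independent. A background point $x$ is \emph{relevant} if $|x-o|\le2C_1\e$. For such $x$, put $\theta(x)=\pi_o(x)/|\pi_o(x)|$, and let $\nu(x)$ be the number of background points in $B(x,|x-o|)$, including $x$.

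\emph{Step 1: the background.} For each integer $l$, the expected number of relevant points with $\nu(x)=l$ is at most a constant $C_2$ independent of $l$. Indeed, by the Mecke formula it equals
\[
\int_{3s<|x-o|\le2C_1\e}\mathbb P\big(\mathrm{Poisson}(\mu(x))=l-1\big)\,np(x)\dd x,
\]
where $\mu(x)=\mu_0(x)+O(k\e+ns^d)=\mu_0(x)+O(1)$ and $\mu_0(x)=n\omega_dp(o)|\pi_o(x)|^d$. The image of $np\dd x$ under $\mu_0$ has bounded density. The function $\mu\mapsto\mathbb P(\mathrm{Poisson}(\mu)=l-1)$ is unimodal, is at most $1$, and has integral $1$. So its supremum over shifts of bounded size has bounded integral, which proves the claim.

Put $L=\lceil4C_2q\rceil$ and $J=qL$. Call a relevant point \emph{critical} if $k-q<\nu(x)+J<k$. With probability at least $1/2$, the background has the following properties.
\begin{itemize}
\item[(A)] There are at most $L$ critical points and at most $k^2$ relevant points.
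\item[(B)] $\big||x'-x|-|o-x|\big|>\e k^{-3}$ for all relevant $x$ and all background $x'$, including $x'=x$.
\item[(C)] $|\theta(x)\pm\theta(x')|\ge k^{-3}$ for all distinct relevant $x,x'$.
\end{itemize}
The first condition in (A) fails with probability at most $1/4$, by Markov's inequality. Each of the others fails with probability $O(1/k)$, by a first moment bound. For (C) this uses $d\ge2$.

\emph{Step 2: the guards.} Fix such a background. For each critical $x$, there is a unit vector $u\in\T_o$ orthogonal to $\theta(x)$ with $|u\cdot\theta(x')|\ge2\gamma$ for all other relevant $x'$. Indeed, by (C) a random such $u$ fails for a given $x'$ with probability $O(k^{-3})$, and there are at most $k^2$ choices of $x'$.

Form a list containing, for each critical $x$, $q$ copies of the pair
\[
u+\gamma\theta(x),\qquad-u+\gamma\theta(x).
\]
Complete it to $J$ pairs with copies of $\pm u_0$, where $u_0\in\T_o$ is a unit vector with $|u_0\cdot\theta(x')|\ge\gamma$ for all relevant $x'$. Every vector $g$ in the list satisfies $|g\cdot\theta(x)|\ge\gamma$ for every relevant $x$. The number of them with $g\cdot\theta(x)>0$ is $J+q$ if $x$ is critical, and $J$ otherwise.

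Require the cluster to consist of exactly $q+2J$ points $y$. Of these, $q$ are core points with $|\pi_o(y)|\le s\gamma/8$. For each $g$ in the list there is one guard with $|\pi_o(y)-sg|\le s\gamma/8$. Given the background, this has probability at least $c\,(n(s\gamma)^d)^{q+2J}\ge k^{-C}$.

\emph{Step 3: the core is unsplit.} For a relevant $x$ and a cluster point $y$,
\[
|x-y|^2-|x-o|^2=-2|\pi_o(x)|\,\theta(x)\cdot\pi_o(y)+O(s^2).
\]
By (B), $|\pi_o(x)|s\gamma\ge ks^2/2$. So a guard is closer to $x$ than the whole core if $g\cdot\theta(x)>0$, and farther than the whole core otherwise. Also by (B), each background point is closer to $x$ than the whole cluster or farther than the whole cluster. Points outside $B(o,K\e)$ are farther.

In order of distance from $x$, the core therefore occupies consecutive ranks $t+1,\dots,t+q$. The neighborhood of $x$ splits it exactly when $k-q<t<k$. If $x$ is not critical, then $t=\nu(x)+J$ is outside this range. If $x$ is critical, then $t=\nu(x)+J+q>k$. The neighborhood of a cluster point contains the whole cluster, since $k\ge q+2J$. The neighborhood of any remaining point misses the core, provided its radius is at most $C_1\e$.

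\emph{Step 4: many cores.} Choose $c'n/k$ points $o\in\M^\circ$ with disjoint balls $B(o,K\e)$. The events of Steps 1 and 2 at these points are independent, and each has probability at least $k^{-C}/2$. If $k\le n^c$ with $c$ small, the expected number that occur is at least $2\sqrt n$. By the Chernoff bound, at least $\sqrt n$ occur, except with probability $e^{-\sqrt n/4}$.

Conditioning the process on having $n$ points gives our sample, and multiplies this failure probability by at most $C\sqrt n$. By Lemma \ref{lem:local}(i), all radii are at most $C_1\e$ with high probability. This proves the theorem. \qed

\section{Conclusions}
\label{sec:concl}

The spectrum of LTSA, computed from nearest neighbors and estimated tangent spaces, converges to that of the free plate form \eqref{eq:form} throughout the range $\log n\ll k\ll n$. The essential estimate is that the alignment energy controls the $H^2$ norm of a smoothed vector, with a constant independent of $k$. It yields the recovery of isometric coordinates and the optimal dependence on noise in localization. Theorem \ref{thm:hlle} shows that this stability can be lost when only the quadratic part of each residual is kept.

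Three questions remain. We have no matching lower bounds for the rates in Theorems \ref{thm:main} and \ref{thm:coord}, and our eigenvector bounds are proved in the energy norm, so the mean square errors may be smaller. We have not treated samples perturbed off the manifold. Finally, the picture for Hessian eigenmaps is incomplete. Since $\tr H\le nd(d+1)/2$, half of the eigenvalues of $H/(k\e^4)$ are at most $d(d+1)/(k\e^4)$, so spectral convergence also fails when $k\gg n^{4/(d+4)}$. We do not decide what happens between $n^c$ and $n^{4/(d+4)}$.

\appendix
\section{Proof of Theorem \ref{thm:coer}}
\label{app}

We work on the event of Lemma \ref{lem:lln}. Write $\|f\|_{J_\al}^2=\frac1k\sum_{j\in J_\al}f_j^2$, and put
\[
t_\al=\e^{-2}\|v-\ell_\al\|_{J_\al}+\e|b_\al|,\qquad
\Theta=\sum_\al\e^dt_\al^2,\qquad \Gamma=\sum_\al\e^d|b_\al|^2 .
\]

\emph{Step 1: the local fits.} Let $x_i\in B(o_\al,h)$. Then $J_\al\subset N_i$, because $6h<c_1\e$. The vector $P_iv$ is the restriction of an affine function with gradient $\hat b\in\hat\T_i$. Let $\ell'$ be the affine function with the same value at $o_\al$ whose gradient is the projection of $\hat b$ onto $\T_{o_\al}$. The angle between $\hat\T_i$ and $\T_{o_\al}$ is $O(\e)$. By \eqref{eq:normal} and the least squares property,
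\[
\|v-\ell_\al\|_{J_\al}^2+\|\ell_\al-\ell'\|_{J_\al}^2=\|v-\ell'\|_{J_\al}^2\le C\big(\|R_iv\|_{N_i}+\e^3|\hat b|\big)^2 .
\]
Lemma \ref{lem:local}(ii), applied to $\ell_\al-\ell'$, gives $\e|\hat b|\le C(\e|b_\al|+\|R_iv\|_{N_i}+\e^3|\hat b|)$. Absorbing the last term, we obtain
\[
t_\al\le C\big(\e^{-2}\|R_iv\|_{N_i}+\e|b_\al|\big).
\]
There are at least $ck$ sample points in $B(o_\al,h)$, and these balls have bounded overlap. Square, average over $i$, and sum over $\al$:
\begin{equation}
\label{eq:Theta}
\Theta\le C\big(a_n(v,v)+\e^2\Gamma\big).
\end{equation}

\emph{Step 2: adjacent fits.} Write $\beta\sim\al$ if $|o_\al-o_\beta|\le4h$. In that case both $J_\al$ and $J_\beta$ contain the indices of the sample points in $B(o_\al,h)$. Decompose
\[
\ell_\beta(y)-\ell_\al(y)=t+b\cdot(y-o_\al)+b^\perp\cdot(y-o_\al),\qquad b\in\T_{o_\al},\quad b^\perp\perp\T_{o_\al}.
\]
Here $|b^\perp|\le C\e|b_\beta|\le Ct_\beta$. By \eqref{eq:normal} and Lemma \ref{lem:local}(ii), $|t|+\e|b|\le C\e^2(t_\al+t_\beta)$. Hence, at distance $O(\e)$ from $o_\al$,
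\begin{align}
\label{eq:ambient}
|\ell_\beta-\ell_\al|&\le C\e^2(t_\al+t_\beta+|b_\beta|)&&\text{in }\R^D,\\
|\nabla^l(\ell_\beta-\ell_\al)|&\le C\e^{2-l}(t_\al+t_\beta)&&\text{on }\M,\quad l=0,1,2.\notag
\end{align}
On $\M\cap B(o_\al,2h)$ we have $V-\ell_\al=\sum_{\beta\sim\al}\chi_\beta(\ell_\beta-\ell_\al)$, and so
\begin{equation}
\label{eq:Vl}
|\nabla^l(V-\ell_\al)|\le C\e^{2-l}\sum_{\beta\sim\al}t_\beta,\qquad l=0,1,2.
\end{equation}

\emph{Step 3: closing the estimate.} The Hessian of $\ell_\al$ is the inner product of $b_\al$ with the second fundamental form. On $\M\cap B(o_\al,2h)$ we therefore have $|\nabla^2\ell_\al|\le C\e|b_\al|\le Ct_\al$, and also $|\nabla\ell_\al|\ge|b_\al|/2$. Together with \eqref{eq:Vl}, this gives
\[
\|\nabla^2V\|^2\le C\Theta,\qquad \Gamma\le C(\|\nabla V\|^2+\e^2\Theta).
\]
Lemma \ref{lem:local}(ii) gives $\sup_{B_\al}|\ell_\al|\le C\|v\|_{J_\al}$, so $\|V\|\le C\|v\|_n$. By \eqref{eq:interp}, $\Gamma\le C(\Theta+\|v\|_n^2)$. Inserting this in \eqref{eq:Theta} and taking $\e$ small, we conclude that
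\begin{equation}
\label{eq:closed}
\Theta+\Gamma\le C\|v\|_*^2 .
\end{equation}

\emph{Step 4: the stated bounds.} Since $\partial\M$ is Lipschitz, two points of $\M$ at distance $O(\e)$ are joined in $\M$ by a curve of length $O(\e)$. So if $\supp\chi_\beta$ meets $B_\al$, then $\al$ and $\beta$ are joined by a chain of boundedly many adjacent indices. For a large constant $C'$, define
\[
m_\al=C'\sum_{|o_\beta-o_\al|\le C'\e}\big(t_\beta+|b_\beta|+\|v\|_{J_\beta}\big).
\]
By \eqref{eq:closed}, $\sum\e^dm_\al^2\le C\|v\|_*^2$. Summing \eqref{eq:ambient} along a chain gives (a). Covering $\M\cap B_\al$ by balls $B(o_\beta,h)$ and using \eqref{eq:Vl} on each gives (b) and (c). Summing these over $\al$ gives \eqref{eq:coer}.

By (a)--(c), on $B_\al$ both $v$ and $V$ differ from the constant $V(o_\al)$ by $O(\e m_\al)$ in root mean square. Lemma \ref{lem:lln} gives $|p_n(\chi_\al)-p(\chi_\al)|\le C\eta\e^d$. Therefore
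\[
|p_n(\chi_\al v^2)-p(\chi_\al V^2)|\le C\kappa\e^dm_\al^2,\qquad
|p_n(\chi_\al Uv)-p(\chi_\al UV)|\le C\kappa\e^dm_\al\|U\|_{C^1}.
\]
Summing over $\al$ proves \eqref{eq:mass}. \qed

\end{document}
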